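\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\NN}{{\bbN^{\bbN}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\title{Menger powers and dominating sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17.}
\keywords{Menger property, Scheepers property, Rothberger property, products, concentrated sets, reaping number.}

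\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Szewczak, Tsaban and Zdomskyy:
if $\fd\le\fr$ and $\fd$ is regular, then there are two sets of reals, Menger in all finite powers, whose union is not Scheepers and whose product is not Menger.
The proof uses no ultrafilters.
The same method shows that the Menger and Scheepers properties differ in the Blass--Shelah model.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{Menger} if every sequence $\cU_0,\cU_1,\dotsc$ of its open covers admits finite subfamilies $\cF_k\sub\cU_k$ that together cover the space.
It is \emph{Rothberger} if these subfamilies can be taken to be singletons, and \emph{Scheepers} if they can be chosen so that every finite set of points lies inside one of the unions $\bigcup\cF_k$.
We are concerned with \emph{sets of reals}, that is, spaces that embed in the real line.
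The properties are related as follows~\cite{JMSS}.
\[
\text{Menger in all finite powers}\longrightarrow\text{Scheepers}\longrightarrow\text{Menger}
\]

In the Miller model, products of Menger sets of reals are Menger~\cite{Z}, so counterexamples to productivity require a hypothesis beyond ZFC.
Two sets that are Menger in all finite powers and have a non-Menger product were obtained from $\cov(\cM)=\fc$~\cite{BST}, and from $\fb=\fd$~\cite{RZ}.
Szewczak, Tsaban and Zdomskyy obtained them from $\fd\le\fr$ and the regularity of $\fd$~\cite[Theorem~2.5]{STZ}.
Their proof constructs two ultrafilters that are not near coherent, separates them along interval partitions, and builds a scale for each.
It then applies a product theorem for the Menger property parametrized by an ultrafilter~\cite[Theorem~5.3]{ST}.
Related constructions~\cite{SW,KSZ} also pass through ultrafilter scales and this product theorem.

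We prove their theorem directly (Theorem~\ref{thm:main}).
The main observation is that, if $\fd\le\fr$, then every function in $\NN$ is a sum of two functions, both lying in any prescribed fewer than $\fd$ open neighborhoods of the set of eventually zero functions.
This is just what is needed to carry out Michael's construction of concentrated sets~\cite{Michael} for two sets at once, while making their sum dominating.

The ingredients have the following origins.
The recursion in Lemma~\ref{lem:construction} and the induction in Lemma~\ref{lem:powers} follow Chaber and Pol~\cite{CP}, who build on~\cite{Michael,PPR}.
They work with $G_\delta$ sets, under $\fb=\fd$, and produce a single set with Menger powers.
The interval argument in Lemma~\ref{lem:sum} is the one behind Mej\'\i a's lemma~\cite[Lemma~3.4]{ST}; see also the earlier work on block splitting~\cite{KW,Brendle}.
Making a product non-Menger by means of a dominating sum is familiar from constructions of Luzin sets~\cite{JMSS,BST}.

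The same two sets yield the theorems of~\cite{STZ} on Menger sets that are not Scheepers and on Rothberger powers (Theorems~\ref{thm:sep} and~\ref{thm:roth}).
A variation strengthens the result of that paper on the Blass--Shelah model, and answers a question raised there (Theorem~\ref{thm:BS}).

\section{The main results}

\subsection{Unions and products of sets with Menger powers}

Let $\bbN:=\{0,1,2,\dotsc\}$.
We work in the Baire space $\NN$, with coordinatewise addition.
Subsets of its finite powers are sets of reals.
A set $D\sub\NN$ is \emph{cofinal} if every function in $\NN$ is everywhere below some member of $D$.
The \emph{dominating number} $\fd$ is the least cardinality of a cofinal set.
Finite modifications show that, given fewer than $\fd$ functions, there is a function that exceeds each of them infinitely often.
The \emph{reaping number} $\fr$ is the least cardinality of a family of infinite subsets of $\bbN$ that cannot all be split into two infinite parts by one set.
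See~\cite{Blass} for these and the other cardinal characteristics.

\begin{thm}[{Szewczak--Tsaban--Zdomskyy~\cite[Theorem~2.5]{STZ}}]\label{thm:main}
Suppose that $\fd$ is regular and $\fd\le\fr$.
There are sets $X,Y\sub\NN$ such that:
\begin{enumerate}
\item All finite powers of $X$ and of $Y$ are Menger.
\item The union $X\cup Y$ is not Scheepers.
\item The product $X\x Y$ is not Menger.
\end{enumerate}
In particular, the Scheepers property is preserved neither by unions nor by products of two sets of reals.
\end{thm}

The proof rests on three lemmata.
Let $Q\sub\NN$ be the countable set of eventually zero functions.
For a function $f\in\NN$ and a set $a\sub\bbN$, let $f_a$ be the function that equals $f$ on $a$ and vanishes elsewhere.
Thus, $f=f_a+f_{\bbN\sm a}$, and $f_a\in Q$ whenever $a$ is finite.

\begin{lem}\label{lem:sum}
Let $\cO$ be a family of fewer than $\min\{\fd,\fr\}$ open subsets of $\NN$, each containing $Q$.
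Every function $f\in\NN$ is a sum of two elements of $\bigcap\cO$.
\end{lem}

\begin{proof}
Fix $U\in\cO$.
For each $m$, the finitely many functions $f_s$, for $s\sub[0,m)$, belong to the open set $U$.
Hence, there is a number $g_U(m)>m$ such that, for all sets $a\sub\bbN$,
\begin{equation}\label{eq:gap}
a\cap[m,g_U(m))=\emptyset\quad\Longrightarrow\quad f_a\in U.
\end{equation}

As $|\cO|<\fd$, there is an increasing function $h$, with $h(0)>0$, that exceeds each function $g_U\circ g_U$ infinitely often.
Partition $\bbN$ into the intervals $I_i:=[h^i(0),h^{i+1}(0))$, where $h^i$ is the $i$-th iterate of $h$.
If $m\in I_i$ and $g_U(g_U(m))<h(m)$, then the adjacent intervals $[m,g_U(m))$ and $[g_U(m),g_U(g_U(m)))$ lie in $I_i\cup I_{i+1}$, so either the first lies in $I_i$ or the second lies in $I_{i+1}$.
It follows that the sets
\[
J_U:=\sset{i}{I_i\text{ contains an interval of the form }[m,g_U(m))}
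\]
are infinite.
As $|\cO|<\fr$, some set $r$ splits them all.
Let $a:=\bigcup_{i\in r}I_i$.
For every $U\in\cO$, each of the sets $a$ and $\bbN\sm a$ misses an interval $I_i$ with $i\in J_U$.
By~\eqref{eq:gap}, both $f_a$ and $f_{\bbN\sm a}$ are in $U$.
\end{proof}

Call a subset of a finite power of $\NN$ \emph{small} if its cardinality is less than $\fd$.
Say that a set $X$, with $Q\sub X\sub\NN$, is \emph{concentrated in all powers} if, for every $n\ge1$ and every open set $W\supseteq Q^n$, there is a small set $A\sub X$ such that $(X\sm A)^n\sub W$.

\begin{lem}\label{lem:construction}
If $\fd\le\fr$, then there are sets $X$ and $Y$, concentrated in all powers, such that the sum $X+Y$ is cofinal.
\end{lem}

\begin{proof}
Every open set containing $Q^n$ contains a union of open balls $\bigcup_{q\in Q^n}B(q,2^{-\varphi(q)})$, in a fixed metric, where $\varphi\colon Q^n\to\bbN$.
Since $Q^n$ is countable, it suffices to let $\varphi$ range over a cofinal family of $\fd$ functions.
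Thus, there is a list of open sets $W_\beta$, for $\beta<\fd$, with $Q^{n_\beta}\sub W_\beta\sub(\NN)^{n_\beta}$, such that every open neighborhood of any set $Q^n$ contains some $W_\beta$ with $n_\beta=n$.

Let $\sset{d_\alpha}{\alpha<\fd}$ be cofinal.
By recursion on $\alpha<\fd$, we write $d_\alpha=x_\alpha+y_\alpha$ so that
\begin{equation}\label{eq:inv}
\bigl(Q\cup\sset{x_\gamma}{\beta\le\gamma\le\alpha}\bigr)^{n_\beta}\sub W_\beta\quad\text{for all }\beta\le\alpha,
\end{equation}
and likewise for the functions $y_\gamma$.
At stage $\alpha$, for each $\beta\le\alpha$ and each finite subset $S$ of $Q\cup\sset{x_\gamma}{\beta\le\gamma<\alpha}$, consider the set
\[
\sset{x\in\NN}{(S\cup\{x\})^{n_\beta}\sub W_\beta}.
\]
It is open, since $S$ is finite.
It contains $Q$, by~\eqref{eq:inv} at the earlier stages and the inclusion $Q^{n_\beta}\sub W_\beta$.
Consider also the analogous sets for the functions $y_\gamma$.
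Altogether, there are at most $|\alpha|+\aleph_0<\fd$ sets.
By Lemma~\ref{lem:sum}, we can write $d_\alpha=x_\alpha+y_\alpha$ with both summands in all of them.
This gives~\eqref{eq:inv} and its analogue.

Let $X:=Q\cup\sset{x_\alpha}{\alpha<\fd}$ and $Y:=Q\cup\sset{y_\alpha}{\alpha<\fd}$.
The sum $X+Y$ contains every $d_\alpha$.
By~\eqref{eq:inv}, the small set $A:=\sset{x_\gamma}{\gamma<\beta}$ satisfies $(X\sm A)^{n_\beta}\sub W_\beta$.
Hence, $X$ is concentrated in all powers, and so is $Y$.
\end{proof}

\begin{lem}\label{lem:powers}
Suppose that $\fd$ is regular and $X$ is concentrated in all powers.
Then $Z\x X^n$ is Menger for all small sets $Z$ and all $n\ge0$.
\end{lem}

\begin{proof}
We use induction on $n$.
The case $n=0$ is the classical fact that small sets are Menger~\cite{FM}:
given covers $\sset{U^k_m}{m\in\bbN}$ of $Z$, take a function $b$ that exceeds each of the functions $k\mapsto\min\sset{m}{z\in U^k_m}$, for $z\in Z$, somewhere, and select the sets $U^k_m$ with $m\le b(k)$.

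Let $n\ge1$, and let $\cU_0,\cU_1,\dotsc$ be open covers of $Z\x X^n$.
The set $Z\x Q^n$ is small, so we can cover it using finitely many members of each even-numbered cover.
Let $W$ be the union of the selected sets.
For each $z\in Z$, the section $W_z:=\sset{p\in X^n}{(z,p)\in W}$ is an open neighborhood of $Q^n$ in $X^n$.
Thus, $(X\sm A_z)^n\sub W_z$ for some small set $A_z\sub X$.
By the regularity of $\fd$, the set $A:=\bigcup_{z\in Z}A_z$ is small, and we have
\[
Z\x(X\sm A)^n\sub W.
\]
Every point not yet covered has one of its last $n$ coordinates in $A$.
These points therefore lie in a union of $n$ subspaces homeomorphic to $(Z\x A)\x X^{n-1}$.
By the inductive hypothesis, these subspaces are Menger.
Cover them using the odd-numbered covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the sets $X$ and $Y$ of Lemma~\ref{lem:construction}.

(1) Apply Lemma~\ref{lem:powers}, with $Z$ a singleton.

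(2) For each $k$, cover $X\cup Y$ by the open sets $\sset{z}{z(k)\le m}$, for $m\in\bbN$.
Given a finite subfamily $\cF_k$ of each cover, let $b(k)$ bound the numbers $m$ used in $\cF_k$.
As $X+Y$ is cofinal, there are $x\in X$ and $y\in Y$ with $x(k)+y(k)>2b(k)$ for all $k$.
No set $\bigcup\cF_k$ contains both $x$ and $y$.

(3) Argue as in (2), with the covers of $X\x Y$ by the sets $\sset{(x,y)}{x(k)+y(k)\le m}$.
The pair $(x,y)$ found there is left uncovered.

For the last assertion, we recall why a space $T$ with Menger powers is Scheepers.
Divide the given covers $\cU_k$ into infinitely many infinite groups.
For $k$ in the $n$-th group, the sets $(\bigcup\cF)^n$, with $\cF\sub\cU_k$ finite, cover $T^n$.
Apply the Menger property of $T^n$ to these covers, for each $n$.
Thus, $X$ and $Y$ are Scheepers, while $X\cup Y$ and $X\x Y$ are not.
\end{proof}

\subsection{Menger sets that are not Scheepers}

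For the first power, regularity is not needed.

\begin{thm}[{\cite[Theorem~2.1]{STZ}}]\label{thm:sep}
If $\fd\le\fr$, then some Menger set of reals is not Scheepers, and some product of two Menger sets of reals is not Menger.
\end{thm}

\begin{proof}
Take the sets $X$ and $Y$ of Lemma~\ref{lem:construction}.
When $n=1$ and $Z$ is a singleton, the proof of Lemma~\ref{lem:powers} does not use regularity.
Thus, the sets $X$, $Y$ and $X\cup Y$ are Menger.
The proofs of items (2) and (3) of Theorem~\ref{thm:main} use only that $X+Y$ is cofinal.
\end{proof}

\subsection{Sets with Rothberger powers}

Let $\cov(\cM)$ be the least number of meager sets needed to cover the real line.

\begin{thm}[{\cite[Theorem~2.20]{STZ}}]\label{thm:roth}
If $\fd$ is regular and $\cov(\cM)=\fd$, then the sets in Theorem~\ref{thm:main} can be taken to be Rothberger in all finite powers.
\end{thm}

\begin{proof}
Since $\cov(\cM)\le\fr$~\cite[Theorem~5.19]{Blass}, Lemma~\ref{lem:construction} applies.
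Sets of reals of cardinality less than $\cov(\cM)$ are Rothberger~\cite{FM}, so small sets are Rothberger.
Finite unions of Rothberger sets are Rothberger, as one sees by dividing the covers into groups.
Hence, the induction in Lemma~\ref{lem:powers} goes through with one set selected from each cover.
\end{proof}

\subsection{The Blass--Shelah model}

The model of Blass and Shelah~\cite{BS} satisfies $\fr<\fd$.
It is obtained from a Cohen extension by a finite support iteration, of regular uncountable length, of Mathias forcings relative to ultrafilters.
In this model, two sets with Menger powers can have a non-Menger product~\cite[Theorem~2.16]{STZ}.
Whether the Menger and Scheepers properties differ there is asked in~\cite[Section~4]{STZ}.
They do.

\begin{thm}\label{thm:BS}
Consider an extension by a finite support iteration of atomless ccc forcings, of regular uncountable length $\nu$; for example, the Blass--Shelah model.
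In this extension, there are sets $X,Y\sub\NN$, Rothberger in all finite powers, with $X+Y=\NN$.
Consequently, $X\x Y$ is not Menger, and $X\cup Y$ is Menger but not Scheepers.
\end{thm}

For $\alpha<\nu$, let $M_\alpha$ be the model obtained after $\omega\cdot\alpha$ steps.
We use two standard facts about such iterations~\cite{BJ}:
every real of the final model, and hence a code for every open set, belongs to some $M_\alpha$;
and each model $M_{\alpha+1}$ contains a set $a_\alpha\sub\bbN$ that is Cohen over $M_\alpha$.
As in~\cite{STZ}, we assemble our sets from continuous images of the reals of the intermediate models.
For $\alpha\le\nu$, let
\[
X_\alpha:=Q\cup\sset{f_{a_\gamma}}{\gamma<\alpha,\ f\in\NN\cap M_\gamma},
\]
and put $X:=X_\nu$.
Define $Y$ in the same way, from the Cohen reals $\bbN\sm a_\gamma$.
Then $X+Y=\NN$.

In this subsection, a subset of a finite power of $\NN$ is \emph{small} if all its elements belong to one model $M_\alpha$.
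The sets $X_\alpha$, for $\alpha<\nu$, are small, and finite products of small sets are small.
The first of the two claims below is well known; compare~\cite[Theorem~11]{SchT}.

\begin{claim}\label{clm:small}
Small sets are Rothberger.
\end{claim}

\begin{proof}
It suffices to consider covers $\sset{U^k_m}{m\in\bbN}$ of a small set $Z$ by basic open sets.
Choose $\delta$ such that $Z\sub M_\delta$ and the sequence of covers is coded in $M_\delta$.
For each $z\in Z$, the set $\sset{c\in\NN}{z\in\bigcup_kU^k_{c(k)}}$ is dense, open, and coded in $M_\delta$.
A function $c$ that is Cohen over $M_\delta$ belongs to all these sets.
\end{proof}

\begin{claim}\label{clm:conc}
If an open set $W\supseteq Q^n$ is coded in $M_\delta$, then $(X\sm X_\delta)^n\sub W$.
\end{claim}

\begin{proof}
For $\delta\le\alpha\le\nu$, let $T_\alpha:=Q\cup\sset{f_{a_\gamma}}{\delta\le\gamma<\alpha,\ f\in\NN\cap M_\gamma}$.
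Since $X\sm X_\delta\sub T_\nu$, it is enough to prove by induction that $(T_\alpha)^n\sub W$.
The initial and limit cases are immediate.
Suppose that $(T_\alpha)^n\sub W$, and let $S\sub T_\alpha$ and $F\sub\NN\cap M_\alpha$ be finite.
The set
\[
\bigl\{\,a\sub\bbN : (S\cup\sset{f_a}{f\in F})^n\sub W\,\bigr\}
\]
is open in the Cantor space and is coded in $M_\alpha$.
It contains all finite subsets of $\bbN$, so it is dense.
Thus, it contains $a_\alpha$.
As $S$ and $F$ were arbitrary, we have $(T_{\alpha+1})^n\sub W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BS}]
We show, by induction on $n$, that $Z\x X^n$ is Rothberger for all small sets $Z$.
The case $n=0$ is Claim~\ref{clm:small}.
Let $n\ge1$, and take a sequence of covers of $Z\x X^n$ by open subsets of the ambient power of $\NN$.
Cover the small set $Z\x Q^n$ by one member of each even-numbered cover, and let $W$ be the union of these members.
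Choose $\delta$ such that $Z\sub M_\delta$ and $W$ is coded in $M_\delta$.
Each section $W_z$, for $z\in Z$, is coded in $M_\delta$ and contains $Q^n$.
By Claim~\ref{clm:conc}, we have $Z\x(X\sm X_\delta)^n\sub W$.
The remaining points lie in $n$ copies of the Rothberger space $(Z\x X_\delta)\x X^{n-1}$, and we cover them using the odd-numbered covers.

The same argument applies to $Y$.
Since $X+Y$ is cofinal, the last assertion follows as in Theorem~\ref{thm:sep}.
\end{proof}

\section{Comments and open problems}

In the proof of Theorem~\ref{thm:main}, each hypothesis is used once.
The inequality $\fd\le\fr$ makes Lemma~\ref{lem:sum} available at every stage of the recursion.
The regularity of $\fd$ keeps the union $\bigcup_{z\in Z}A_z$ in Lemma~\ref{lem:powers} small.
If $\fd$ is singular, then $\fd\le\fr$ holds automatically~\cite[Section~3]{ST}, so the sets of Lemma~\ref{lem:construction} exist.
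Our argument does not show that their squares are Menger.

\begin{prob}
Does the conclusion of Theorem~\ref{thm:main} hold whenever $\fd$ is singular?
\end{prob}

\end{document}
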